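\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\renewcommand{\subsection}[1]{\vspace{3mm}\refstepcounter{subsection}\noindent{\bf \thesubsection. #1.} }
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Osh}{{\mathcal O}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Approximation constants without the subspace theorem]{Approximation constants over function fields without the subspace theorem}
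\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grieve proved that, over a function field of characteristic zero, the approximation constant of an algebraic point of a projective variety is either at least its asymptotic volume constant or is computed on a proper subvariety. His proof depends on Wang's subspace theorem. We give a direct proof, in which the only Diophantine input is the product formula applied to a Wronskian. The exceptional set is the base locus of a minimal Galois stable space of sections having large average order of vanishing at the point.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The purpose of this note is to give a short proof of the main theorem of Grieve \cite{Grieve}, which carries the Roth type theorem of McKinnon-Roth \cite{MR} over to function fields. We prove the theorem in its original generality, and we use no form of Roth's theorem or of the subspace theorem. The statements are in \S \ref{main:results}.

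\subsection{Motivation}\label{motivation}
McKinnon and Roth compare the cost $\alpha_x(L)$ of approximating an algebraic point $x$ by rational points with a number $\beta_x(L)$, which measures the average order of vanishing at $x$ of sections of high powers of $L$. Over number fields their tool is a theorem of Faltings-W\"ustholz \cite{FW}. Over function fields, Grieve starts from Wang's subspace theorem \cite{Wang04}, extends it to linear forms with algebraic coefficients, deduces an analogue of the theorem of Faltings-W\"ustholz, and then argues as in \cite{MR}. Later work of Ru-Wang \cite{RW}, Ru-Vojta \cite{RV} and Heier-Levin \cite{HL} has streamlined and generalized such deductions; see \cite{Grieve2} for function fields. These arguments, like all others known to us, take a form of the subspace theorem as given.

Over function fields the underlying tool is the Wronskian. It was applied to Roth's theorem by Osgood \cite{Osgood} and, using a method of Steinmetz \cite{Steinmetz}, by Wang \cite{Wang96}. That method requires the values at a rational point of certain auxiliary sections to be linearly independent over the constants; see \cite[\S 2]{GTT} for a statement of Wang's inequality under such a hypothesis. The points where independence fails lie on what is in general an infinite family of hypersurfaces, and they can be Zariski dense. So a further argument is needed to arrive at a proper closed exceptional set, as in \cite{Wang04}; compare \cite{Vojta} for holomorphic curves.

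Our observation is that these points need no separate treatment if the space of auxiliary sections is chosen to be as small as possible.

\subsection{Statement of results and outline of the argument}\label{main:results}
Let $\kk$ be an algebraically closed field of characteristic zero. Let $Y$ be an irreducible projective variety over $\kk$, non-singular in codimension $1$, with function field $\KK$, and fix a prime divisor $\pp \subseteq Y$. Let $X \subseteq \PP^n_\KK$ be a geometrically irreducible projective variety of dimension $g$, put $L = \Osh_{\PP^n_\KK}(1)|_X$, and let $x \in X(\overline{\KK})$. We allow $X$ to have arbitrary singularities. If $g = 0$, then $\alpha_x(L;\pp) = \infty$ and there is nothing to prove, so we assume that $g \geq 1$. The remaining notation is recalled in \S \ref{prelim} and \S \ref{volumes}.

\begin{theorem}[{\cite[Theorem 1.1]{Grieve}}]\label{thm:main}
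In this setting, either
$$ \alpha_x(L;\pp) \geq \beta_x(L) \geq \frac{g}{g+1}\,\epsilon_x(L), $$
or
$$ \alpha_{x,X}(L;\pp) = \alpha_{x,W}(L|_W;\pp) $$
for a proper subvariety $W \subsetneq X$. One can take $W$ to be defined over $\KK$, geometrically irreducible, of positive dimension and passing through $x$.
\end{theorem}

We deduce this from an inequality between the distance $d_\pp$ and the multiplicative height $H_L$.

\begin{theorem}\label{thm:ineq}
If $0 < \gamma < \beta_x(L)$, then there are a proper Zariski closed subset $Z \subsetneq X$, defined over $\KK$, and a constant $c > 0$ such that
$$ d_\pp(x,y)^\gamma H_L(y) \geq c \quad \text{for all } y \in X(\KK) \setminus Z(\KK). $$
\end{theorem}

As in \cite[Corollary 1.2]{Grieve}, Theorem \ref{thm:main} gives a bound which is independent of the dimension.

\begin{corollary}\label{cor:half}
One has $\alpha_x(L;\pp) \geq \frac{1}{2}\epsilon_x(L)$. In the case of equality, $\alpha_x(L;\pp)$ is computed on a curve in $X$ defined over $\KK$.
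\end{corollary}

The proof of Theorem \ref{thm:ineq} runs as follows. Let $\FF/\KK$ be a finite Galois extension over which $x$ is defined. In \S \ref{sections} we construct a Galois stable space $U$ of sections of some $L_\FF^{\otimes m}$, of finite dimension over the \emph{constant field} $\kk$, whose average order of vanishing at $x$ exceeds $\gamma m$. Take such a $U$ of least dimension. Then the average order also exceeds $\gamma m$ on the quotient of $U$ by any proper Galois stable subspace. If $y$ is a rational point outside the base locus of $U$, then the space of values $U(y) \subseteq \FF$ is such a quotient. The product formula for the Wronskian of $U(y)$, worked out in \S \ref{wronskians}, is then the required inequality. The details are in \S \ref{proofs}.

Each ingredient has an earlier source. Filtering sections by order of vanishing is as in \cite{FW}, \cite{CZ} and \cite{MR}, and Lemma \ref{lem:volume} is in substance due to McKinnon-Roth \cite[Corollary 4.4 and \S 5]{MR}. The Wronskian estimate is of a classical kind, see \cite{Voloch} and \cite{BM}; when $Y$ is a curve it follows from the Pl\"ucker formula, of which \cite{Granville} is a recent account. The passage from $\FF$-spaces to $\kk$-spaces in Proposition \ref{prop:space} is the device of Steinmetz used by Wang. Choosing $U$ minimal is a rudimentary form of passing to the first step of a Harder-Narasimhan filtration, which is how exceptional subspaces are found in \cite{FW} and \cite[\S 15]{EF}. What we have not seen elsewhere is this choice being made among Galois stable spaces over $\kk$, so that one Wronskian estimate handles every point outside a base locus. The only results that we quote are standard facts about valuations and volumes, stated in \S \ref{absolute} and \S \ref{volumes}.

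\section{Preliminaries: Heights, distance functions, and sections}\label{prelim}

In this section we fix notation, following \cite[\S\S 2--3]{Grieve}, and bound the value of a section at a rational point.

\subsection{Absolute values}\label{absolute}
Fix an ample line bundle on $Y$, with respect to which degrees are taken, and a real number $0 < \rho < 1$. The letter $\qq$ always runs over the prime divisors of $Y$. The absolute values $|f|_\qq = \rho^{\ord_\qq(f) \deg \qq}$ on $\KK$ are non-archimedean and trivial on $\kk$, and they satisfy the product formula $\prod_\qq |f|_\qq = 1$ for $f \in \KK^\times$.

For each $\qq$ we fix one extension of $|\cdot|_\qq$ to $\overline{\KK}$. If $f \in \overline{\KK}^\times$, then $|f|_\qq = 1$ for all but finitely many $\qq$. We also fix a finite Galois extension $\FF \subseteq \overline{\KK}$ of $\KK$, with group $G$, such that $x \in X(\FF)$. Let $Y'$ be the normalization of $Y$ in $\FF$. Then
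$$ \Osh_\qq = \{ f \in \FF : |f|_\qq \leq 1 \} $$
is the local ring of $Y'$ along a prime divisor, and in particular it is a discrete valuation ring. For these facts see \cite[\S\S 1.3--1.4]{BG}.

\subsection{Approximation constants}\label{constants}
For a vector $\yy$ with entries $y_i \in \overline{\KK}$, put $\|\yy\|_\qq = \max_i |y_i|_\qq$. Choose homogeneous coordinates $\xx \in \FF^{n+1}$ for $x$. If $y \in X(\KK)$ has homogeneous coordinates $\yy \in \KK^{n+1}$, then
$$ H_L(y) = \prod_\qq \|\yy\|_\qq \quad \text{and} \quad d_\pp(x,y) = \frac{\max_{i,j} |x_i y_j - x_j y_i|_\pp}{\|\xx\|_\pp \|\yy\|_\pp} \in [0,1]. $$
An \emph{approximating sequence} is an infinite sequence $\{y^{(i)}\}$ of distinct points of $X(\KK)$, of unbounded height, with $d_\pp(x,y^{(i)}) \to 0$. Its approximation constant is
$$ \alpha_x(\{y^{(i)}\},L) = \inf \{ \gamma \in \RR : d_\pp(x,y^{(i)})^\gamma H_L(y^{(i)}) \text{ is bounded above} \} \in [0,\infty]. $$
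The infimum of these numbers over all approximating sequences is denoted by $\alpha_x(L;\pp)$ or $\alpha_{x,X}(L;\pp)$. The infimum of the empty set is $\infty$.

\subsection{Sections and their values}\label{values}
For $m \geq 1$, let $V_m$ be the degree $m$ part of the homogeneous coordinate ring of $X_\FF$, in the variables $T_0,\dots,T_n$. It is a subspace of $\mathrm{H}^0(X_\FF, L_\FF^{\otimes m})$, with equality for $m \gg 0$. The group $G$ acts $\kk$-linearly on $V_m$ through the coefficients. If $\yy \in \KK^{n+1}$ represents a point of $X(\KK)$, then the evaluation map $V_m \to \FF$, $u \mapsto u(\yy)$, is $G$-equivariant.

Let $V_m^a \subseteq V_m$ consist of the sections which lie, locally at $x$, in the $a$th power of the maximal ideal. Since $X_\FF$ is integral and $V_m$ is finite dimensional over $\FF$, we have $V_m^a = 0$ for $a \gg 0$. The subspaces $V_m^a$ need not be $G$-stable.

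\begin{lemma}\label{lem:values}
Let $U \subseteq V_m$ be a finite dimensional $\kk$-subspace. There are constants $b_\qq \geq 1$, all but finitely many equal to $1$, such that for every $y \in X(\KK)$:
\begin{enumerate}
\item[(a)] $|u(\yy)|_\qq \leq b_\qq \|\yy\|_\qq^m$, for all $\qq$ and all $u \in U$;
\item[(b)] $|u(\yy)|_\pp \leq b_\pp\, d_\pp(x,y)^a \|\yy\|_\pp^m$, for all $a \geq 1$ and all $u \in U \cap V_m^a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both inequalities are preserved by $\kk$-linear combinations, and only finitely many $V_m^a$ are nonzero. So it is enough to treat a single $u$ and a single $a$. For (a), represent $u$ by a form and let $b_\qq$ be the maximum of $1$ and the absolute values of its coefficients.

For (b), we may renumber and rescale so that $x_0 = 1$ and $\|\xx\|_\pp = \|\yy\|_\pp = 1$. By (a), we may assume that $\delta = d_\pp(x,y) < 1$. The inequalities $|y_i - x_i y_0|_\pp \leq \delta$ then force $|y_0|_\pp = 1$. So we may take $y_0 = 1$, and then $|y_i - x_i|_\pp \leq \delta$ for all $i$. Let $\mathfrak{m}$ be the maximal ideal of $x$ in the coordinate ring of the chart $T_0 \neq 0$ of $X_\FF$. As $\mathfrak{m}^a$ is $\mathfrak{m}$-primary, it contains $u/T_0^m$. Hence $u/T_0^m$ is given by a polynomial in the $T_i/T_0 - x_i$ with no term of degree less than $a$. It suffices that $b_\pp$ also bound the absolute values of the coefficients of this polynomial.
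\end{proof}

\section{Wronskians of Galois stable spaces}\label{wronskians}

In this section we prove the one Diophantine inequality that we need.

\begin{proposition}\label{prop:wronskian}
There is a constant $C \geq 1$ with the following property. If the entries of $\ff = (f_1,\dots,f_r)$, where $r \geq 1$, form a $\kk$-basis of a $G$-stable $\kk$-subspace of $\FF$, then
$$ |f_1 \cdots f_r|_\pp \prod_{\qq \neq \pp} \|\ff\|_\qq^r \geq C^{-r^2}. $$
\end{proposition}

\begin{proof}
\emph{Derivations.} Choose a transcendence basis $\{z_i\}$ of $\KK/\kk$. The derivations $\partial_i = \partial/\partial z_i$ extend uniquely to $\FF$, and by uniqueness they commute with one another and with $G$. Their common kernel is $\kk$, because $\kk$ is algebraically closed of characteristic zero.

Cover $Y'$ by finitely many affine open sets, and choose finitely many $\kk$-algebra generators for each of their coordinate rings. Let $c_\qq$ be the maximum of $1$ and the numbers $|\partial_i t|_\qq$, taken over all $i$ and all of these generators $t$. Since $\Osh_\qq$ is a localization of one of the coordinate rings, the product and quotient rules give $|\partial_i f|_\qq \leq c_\qq$ for $f \in \Osh_\qq$. Let $S$ be the finite set consisting of $\pp$ and the $\qq$ with $c_\qq > 1$. Then, for a suitable constant $\kappa \geq 1$,
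\begin{equation}\label{eq:derivations}
\partial_i \Osh_\qq \subseteq \Osh_\qq \ \text{ for } \qq \notin S, \qquad |\partial_i f|_\qq \leq \kappa |f|_\qq \ \text{ for } \qq \in S,\ f \in \FF.
\end{equation}
For the second assertion, write $f \neq 0$ as $\varpi^a h$, with $\varpi$ a uniformizer and $h$ a unit of $\Osh_\qq$. Then $\partial_i f/f = a\, \partial_i \varpi/\varpi + \partial_i h/h$ has absolute value at most $c_\qq/|\varpi|_\qq$.

\emph{A nonzero Wronskian.} Let $M_j \subseteq \FF^r$ be the $\FF$-span of the vectors $\partial^\mu \ff$, for multi-indices $\mu$ with $|\mu| \leq j$. These spaces increase and $M_0 \neq 0$, so $M_j = M_{j+1}$ for some $j < r$. This $M_j$ is stable under each $\partial_i$. If we apply $\partial_i$ to a vector of its reduced echelon basis, we get a vector of $M_j$ which is zero in every pivot position, and hence is zero. So that basis has entries in $\kk$. If $M_j$ were a proper subspace of $\FF^r$, a nonzero linear form over $\kk$ would therefore vanish on it, and in particular on $\ff$. This is impossible, and so $M_j = \FF^r$.

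Thus there are multi-indices $\mu_1,\dots,\mu_r$ with $\sum |\mu_i| \leq r^2$ and
$$ \Delta = \det \left( \partial^{\mu_i} f_j \right)_{1 \leq i,j \leq r} \neq 0. $$
Choose them with $\sum |\mu_i|$ as small as possible. For $h \in \FF$, the vector $\partial^\mu (h \ff) - h\, \partial^\mu \ff$ is an $\FF$-linear combination of the $\partial^\nu \ff$ with $|\nu| < |\mu|$. By multilinearity and minimality,
\begin{equation}\label{eq:homogeneous}
\det \left( \partial^{\mu_i} (h f_j) \right) = h^r \Delta.
\end{equation}

\emph{The product formula.} For $\qq \notin S$, apply \eqref{eq:homogeneous} with $1/h$ an entry of $\ff$ of largest absolute value. By \eqref{eq:derivations} the left side lies in $\Osh_\qq$, so that
$$ |\Delta|_\qq \leq \|\ff\|_\qq^r \qquad (\qq \notin S). $$
For $\qq \in S$, expanding the determinant and using \eqref{eq:derivations} gives
$$ |\Delta|_\qq \leq \kappa^{r^2} |f_1 \cdots f_r|_\qq \leq \kappa^{r^2} \|\ff\|_\qq^r \qquad (\qq \in S). $$
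Finally, each $\sigma \in G$ commutes with the $\partial_i$ and transforms $\ff$ by a matrix in $\mathrm{GL}_r(\kk)$. Hence $\sigma(\Delta) \in \kk^\times \Delta$, and $|\mathrm{N}_{\FF/\KK}(\Delta)|_\qq = |\Delta|_\qq^{\# G}$ for every $\qq$. The product formula in $\KK$ now gives
$$ 1 = \prod_\qq |\Delta|_\qq \leq \kappa^{r^2 \# S}\, |f_1 \cdots f_r|_\pp \prod_{\qq \neq \pp} \|\ff\|_\qq^r, $$
and we take $C = \kappa^{\# S}$.
\end{proof}

\section{Asymptotic volume functions and spaces of sections}\label{sections}

In this section we use $\beta_x(L)$ to produce a Galois stable $\kk$-space of sections with large average order of vanishing at $x$.

\subsection{Volumes and Seshadri constants}\label{volumes}
Let $\pi : \widetilde{X} \to X_{\overline{\KK}}$ be the blow-up of $x$, with exceptional divisor $E$. For real $t \geq 0$, put $L_t = \pi^* L - tE$ and $\phi(t) = \Vol(L_t)/\Vol(L)$. The asymptotic volume constant and the Seshadri constant are the positive real numbers
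$$ \beta_x(L) = \int_0^\infty \phi(t)\, dt \quad \text{and} \quad \epsilon_x(L) = \sup \{ t \geq 0 : L_t \text{ is nef} \}. $$
The function $\phi$ is non-increasing and vanishes beyond the effective threshold of $E$. Dimensions of spaces of sections are unchanged by field extension, so $\phi$ may equally be computed over $\FF$ or, as in \cite{Grieve}, over the field of definition of $x$.

We use three standard facts. They are stated over the complex numbers in \cite{Laz}, and hold over $\overline{\KK}$ by the Lefschetz principle.
\begin{enumerate}
\item[(V1)] The volume is continuous and homogeneous of degree $g$ on real divisor classes, and $\Vol(D) = (D^g)$ if $D$ is nef \cite[\S 2.2.C]{Laz}.
\item[(V2)] For a Cartier divisor $D$, one has $h^0(\ell D) = \Vol(D)\, \ell^g/g! + o(\ell^g)$ as $\ell \to \infty$ \cite[Example 11.4.7]{Laz}.
\item[(V3)] For $a \gg 0$, one has $\pi_* \Osh_{\widetilde{X}}(-aE) = \mathcal{I}_x^a$, where $\mathcal{I}_x$ is the ideal sheaf of $x$ \cite[Lemma 5.4.24]{Laz}.
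\end{enumerate}

\begin{lemma}[Compare with {\cite[Corollary 4.4 and \S 5]{MR}}]\label{lem:volume}
\leavevmode
\begin{enumerate}
\item[(a)] One has $\beta_x(L) \geq \frac{g}{g+1} \epsilon_x(L)$.
\item[(b)] If $\gamma < \beta_x(L)$, then $\sum_{a \geq 1} \dim_\FF V_m^a > \gamma m \dim_\FF V_m$ for some $m \geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\epsilon = \epsilon_x(L)$. For $0 \leq t \leq \epsilon$ the class $L_t$ is nef. Since $\pi^*L$ is trivial on $E$, (V1) shows that $\phi(t) = 1 - \lambda t^g$ on this interval, for a constant $\lambda$. As $\phi(\epsilon) \geq 0$, we have $\lambda \leq \epsilon^{-g}$. Thus $\beta_x(L) \geq \int_0^\epsilon (1 - (t/\epsilon)^g)\, dt = \frac{g}{g+1}\epsilon$.

(b) Choose positive integers $s$ and $J$ for which the Riemann sum $\frac{1}{s} \sum_{j=1}^J \phi(j/s)$ exceeds $\gamma$, and let $m = s\ell$. By (V3), we have $\dim_\FF V_m^{j\ell} = h^0(\ell(s\pi^*L - jE))$ for $1 \leq j \leq J$ and $\ell \gg 0$. Since $V_m^a$ decreases with $a$, (V1) and (V2) give
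$$ \frac{\sum_{a \geq 1} \dim_\FF V_m^a}{m \dim_\FF V_m} \geq \frac{1}{s} \sum_{j=1}^J \frac{\dim_\FF V_m^{j\ell}}{\dim_\FF V_m} \longrightarrow \frac{1}{s} \sum_{j=1}^J \phi(j/s) > \gamma $$
as $\ell \to \infty$.
\end{proof}

\subsection{Spaces of sections over the constant field}\label{weights}
Let $P = P^0 \supseteq P^1 \supseteq \cdots$ be a filtration of a finite dimensional vector space, with $P^a = 0$ for $a \gg 0$. An \emph{adapted basis} of $P$ is one which contains a basis of each $P^a$. The \emph{order} of a basis vector is the largest $a$ for which it lies in $P^a$. The orders of the vectors in an adapted basis add up to $\sum_{a \geq 1} \dim P^a$.

We define the \emph{weight} of a finite dimensional $\kk$-subspace $U \subseteq V_m$ to be
$$ w(U) = \sum_{a \geq 1} \dim_\kk (U \cap V_m^a). $$

\begin{proposition}\label{prop:space}
If $0 < \gamma < \beta_x(L)$, then for some $m \geq 1$ there is a finite dimensional $G$-stable $\kk$-subspace $U \subseteq V_m$ such that
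\begin{equation}\label{eq:heavy}
w(U) > \gamma m \dim_\kk U.
\end{equation}
\end{proposition}

\begin{proof}
Take $m$ as in Lemma \ref{lem:volume}(b). Let $v_1,\dots,v_N$ be an $\FF$-basis of $V_m$ adapted to the $V_m^a$, with orders $a_1,\dots,a_N$. Then $\sum a_i = \theta \gamma m N$ for some $\theta > 1$. Let $e_1,\dots,e_N$ be an $\FF$-basis of $V_m$ consisting of monomials; these are fixed by $G$.

Let $A \subseteq \FF$ be the $\kk$-span of all $G$-conjugates of the coordinates of the $v_i$ in the basis $e_1,\dots,e_N$. For $\ell \geq 1$, let $A_\ell$ be the $\kk$-span of the products of $\ell$ elements of $A$. Counting monomials gives $1 \leq \dim_\kk A_\ell \leq (\ell+1)^{\dim_\kk A}$. These dimensions do not grow exponentially, so there is an $\ell$ with $\dim_\kk A_{\ell+1} < \theta \dim_\kk A_\ell$.

The space $U = \bigoplus_i A_{\ell+1} e_i$ is $G$-stable, and $U \cap V_m^a$ contains $\bigoplus_{i : a_i \geq a} A_\ell v_i$. Therefore
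\[ w(U) \geq \Big( \sum_i a_i \Big) \dim_\kk A_\ell > \gamma m N \dim_\kk A_{\ell+1} = \gamma m \dim_\kk U. \qedhere \]
\end{proof}

\section{Proof of main results}\label{proofs}

We now prove the statements of \S \ref{main:results}.

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Fix $m$ as in Proposition \ref{prop:space}. Among the finite dimensional $G$-stable $\kk$-subspaces of $V_m$ which satisfy \eqref{eq:heavy}, choose one, $U$, of least dimension. It is nonzero because \eqref{eq:heavy} is strict. So its base locus in the integral variety $X_\FF$ has dimension less than $g$, and the image $Z$ of this locus under the finite map $X_\FF \to X$ is a proper closed subset of $X$. Let $B = \prod_\qq b_\qq$, where the $b_\qq$ are given by Lemma \ref{lem:values} for $U$.

Let $y \in X(\KK) \setminus Z(\KK)$ have coordinates $\yy \in \KK^{n+1}$. Let $U'$ be the kernel, and $P$ the image, of the $\kk$-linear map
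$$ U \to \FF, \qquad u \mapsto u(\yy). $$
This map is $G$-equivariant, so $U'$ and $P$ are $G$-stable. It is nonzero because $y \notin Z$. Thus $r = \dim_\kk P \geq 1$ and, by the minimality of $U$,
$$ w(U') \leq \gamma m \dim_\kk U'. $$
Filter $P$ by the images $P^a$ of the spaces $U \cap V_m^a$. Let $\ff = (f_1,\dots,f_r)$ be an adapted basis, with orders $a_1,\dots,a_r$. The kernel of $U \cap V_m^a \to P^a$ is $U' \cap V_m^a$, and so
\begin{equation}\label{eq:quotient}
a_1 + \dots + a_r = \sum_{a \geq 1} \dim_\kk P^a = w(U) - w(U') > \gamma m r.
\end{equation}

Each $f_j$ is the value at $\yy$ of an element of $U \cap V_m^{a_j}$. Since $d_\pp(x,y) \leq 1$, Lemma \ref{lem:values} and \eqref{eq:quotient} give
$$ |f_1 \cdots f_r|_\pp \leq b_\pp^r\, d_\pp(x,y)^{\gamma m r} \|\yy\|_\pp^{mr} \quad \text{and} \quad \|\ff\|_\qq \leq b_\qq \|\yy\|_\qq^m. $$
Substituting in Proposition \ref{prop:wronskian}, we find that
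$$ C^{-r^2} \leq B^r \left( d_\pp(x,y)^\gamma H_L(y) \right)^{mr}. $$
As $1 \leq r \leq \dim_\kk U$, the theorem holds with $c = (B\, C^{\dim_\kk U})^{-1/m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:volume}(a), we may assume that $\alpha_x(L;\pp) < \beta_x(L)$. Choose $\gamma$ strictly between these numbers, and let $Z$ be given by Theorem \ref{thm:ineq}. Let $\mathcal{W}$ be the finite set of those irreducible components of the Zariski closure of $Z(\KK)$ in $X$ which have positive dimension and pass through $x$. Each $W \in \mathcal{W}$ is geometrically irreducible: its geometric components are conjugate, so all of them contain $W(\KK)$, which is dense in $W$.

Let $\{y^{(i)}\}$ be an approximating sequence with $\alpha_x(\{y^{(i)}\},L) < \gamma$. Then $d_\pp(x,y^{(i)})^\gamma H_L(y^{(i)}) \to 0$, so $y^{(i)} \in Z(\KK)$ for $i \gg 0$. Hence some component $W$ of the closure of $Z(\KK)$ contains a subsequence of unbounded height. This component is infinite. It contains $x$ because, as in the proof of Lemma \ref{lem:values}, the affine coordinates of the $y^{(i)}$ converge to those of $x$. Thus $W \in \mathcal{W}$. Passing to a subsequence does not increase the approximation constant, and so
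$$ \alpha_{x,W}(L|_W;\pp) \leq \alpha_x(\{y^{(i)}\},L). $$
Such sequences exist, and the infimum of their approximation constants is $\alpha_{x,X}(L;\pp)$. Therefore $\mathcal{W}$ is nonempty and
$$ \min_{W \in \mathcal{W}} \alpha_{x,W}(L|_W;\pp) \leq \alpha_{x,X}(L;\pp). $$
The opposite inequality holds because an approximating sequence in $W$ is also one in $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:half}]
Consider the geometrically irreducible $\KK$-subvarieties $W \subseteq X$ of positive dimension which contain $x$ and satisfy $\alpha_{x,W}(L|_W;\pp) = \alpha_{x,X}(L;\pp)$. Choose one of least dimension. The first alternative of Theorem \ref{thm:main} must then hold for $W$. Also $\epsilon_x(L|_W) \geq \epsilon_x(L)$, since a nef class on $\widetilde{X}$ restricts to a nef class on the strict transform of $W$. Hence
$$ \alpha_{x,X}(L;\pp) \geq \frac{\dim W}{\dim W + 1}\, \epsilon_x(L) \geq \frac{1}{2}\, \epsilon_x(L). $$
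As $0 < \epsilon_x(L) < \infty$, the two ends can be equal only if $\dim W = 1$.
\end{proof}

\end{document}
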